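# A short proof that conjugacy and flip conjugacy of Cantor minimal systems are complete analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deka, García-Ramos, Kasprzak, Kunde and Kwietniak constructed a continuous map from trees to pairs of Cantor minimal systems. It sends ill-founded trees to conjugate pairs, and well-founded trees to pairs that are not flip conjugate. We give a short, self-contained proof of their theorem. Our systems are almost one-to-one extensions of one fixed odometer, defined by an explicit formula. A flip conjugacy must match the sets over which the two extensions are not one-to-one, and comparing coefficients then produces a branch of the tree.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and $\mathcal C=\{0,1\}^{\mathbb N}$. Let $\operatorname{Min}(\mathcal C)$ be the Polish space of minimal homeomorphisms of $\mathcal C$, with the topology of uniform convergence. Two homeomorphisms are *flip conjugate* if one is conjugate to the other or to its inverse.

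A *tree* is a nonempty set $T\subseteq\mathbb N^{<\mathbb N}$ closed under taking prefixes. The space of trees carries the topology induced from $2^{\mathbb N^{<\mathbb N}}$. For a nonempty word $t$, let $t^-$ be its parent, obtained by deleting the last letter. A tree is *ill-founded* if it has a *branch*, that is, a sequence $\beta\in\mathbb N^{\mathbb N}$ all of whose prefixes $\beta|n$ lie in $T$. Otherwise it is *well-founded*.

**Theorem 1** ([4, Theorem 1.1]). *There are continuous maps $\Phi_0,\Phi_1$ from the space of trees to $\operatorname{Min}(\mathcal C)$ such that:*

- *if $T$ is ill-founded, then $\Phi_0(T)$ is conjugate to $\Phi_1(T)$;*
- *if $T$ is well-founded, then $\Phi_0(T)$ is conjugate neither to $\Phi_1(T)$ nor to $\Phi_1(T)^{-1}$.*

In [4] the maps are defined on trees of unbounded depth. We do not need that restriction.

The ill-founded trees form a complete analytic set [9, Theorem 27.1]. Conjugacy and flip conjugacy are analytic, being projections of closed subsets of $\operatorname{Min}(\mathcal C)^2\times\operatorname{Homeo}(\mathcal C)$. So Theorem 1 shows that both relations are complete analytic, and hence not Borel.

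### Previous results

Theorem 1 is due to Deka, García-Ramos, Kasprzak, Kunde and Kwietniak [4], and the main part of their proof first appeared in Deka's thesis. It answered two questions of Gao [1, Questions 1.6 and 1.7]. Their proof adapts the method of Foreman, Rudolph and Weiss [6]. It builds a sequence of subshifts by a probabilistic word construction, determines all factor maps between them, excludes factor maps onto a reversed subshift, and compares two inverse limits.

Dai, Deng, Shi, Wu and Yang [2] proved that conjugacy on $\operatorname{Min}(\mathcal C)$ is Borel bireducible with isomorphism of countable graphs. This stronger classification result, which we do not reprove, also implies that conjugacy is complete analytic. Its proof uses Deka's criteria for factor maps, an amalgamation construction, and the Kechris–Nies–Tent theorem on profinite groups. The same authors treat general minimal compact systems in [3], using almost one-to-one extensions with connected fibres. Those are not Cantor systems.

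### What is new

The contribution is the proof, which occupies Sections 2–4. It needs no word construction, probability, analysis of block codes or inverse system of subshifts. Flips are handled by a single sign. The only background is elementary topology, the $p$-adic integers and the Chinese remainder theorem.

The proof also gives more than is stated in [4]. All our systems are uniquely ergodic almost one-to-one extensions of the same odometer, and all are measure-theoretically isomorphic to it. We prove this in Section 5, where we also recover the theorem of [4] on automorphism groups.

We borrow the following ideas.

- Extending a rotation by recording the values of discontinuous functions is the classical semicocycle construction [5, 7]. Our functions are variants of the parity of the $2$-adic valuation, which defines the period-doubling sequence.
- It is standard that conjugacies of such extensions descend to the rotation and preserve the sizes of fibres; see, for example, [8, Section 2].
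- Linearizing the parent map of a tree comes from [6] and [4], where it is done modulo $2$.
- The parametrization of perfect sets in Section 4 is standard and is also used in [4].

We prove everything we need from this list. The new step is to write the linearized parent map directly into the set of discontinuities.

## 2. Cutting an odometer along walls

Let $p_0<p_1<\cdots$ be the primes. Write $\mathbb Z_p$ for the $p$-adic integers and $\operatorname{ord}_p$ for the valuation, with $\operatorname{ord}_p0=\infty$. Put
$$K=\prod_{n\in\mathbb N}\mathbb Z_{p_n},\qquad \mathbf 1=(1,1,\dots)\in K.$$
By the Chinese remainder theorem, $\mathbb Z\mathbf 1$ is dense in $K$. Thus the odometer $x\mapsto x+\mathbf 1$ is minimal.

For each $n$, fix elements $\theta_s\in\mathbb Z_{p_n}$, indexed by the words $s\in\mathbb N^n$, which together with $1$ are linearly independent over $\mathbb Z$. They can be chosen one at a time, because $\mathbb Z_{p_n}$ is uncountable and the rational span of a finite set is countable. Let $\Lambda_n$ be the countable group generated by these elements and $1$. Put $\Lambda=\prod_n\Lambda_n\subseteq K$.

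A *wall of level $n$* is a set
$$W_n(a,b)=\{x\in K: x_n=a,\ x_{n+1}=b\},\qquad a\in\Lambda_n,\ b\in\Lambda_{n+1}.$$
A wall determines $n$, $a$ and $b$, and distinct walls of the same level are disjoint. The set $\mathcal W$ of all walls is countable, and $\Lambda$ acts on it by translation. For $W=W_n(a,b)$, define
$$v_W(x)=\min\{\operatorname{ord}_{p_n}(x_n-a),\ \operatorname{ord}_{p_{n+1}}(x_{n+1}-b)\}.$$
This function is finite and locally constant on the open set $K\setminus W$. It satisfies $v_{W+g}(x+g)=v_W(x)$ for $g\in\Lambda$.

The abelian group $\Lambda$ acts on the Cantor space $\Omega=K\times\{0,1\}^{\mathcal W}$ by the homeomorphisms
$$\sigma_g(x,y)=(x+g,\,y'),\qquad\text{where } y'(W+g)=y(W).$$
Write $\sigma=\sigma_{\mathbf 1}$. For $A\subseteq\mathcal W$, let $X_A$ be the set of $(x,y)\in\Omega$ such that, for every wall $W$,
$$
y(W)=\begin{cases}0&\text{if }W\notin A,\\ v_W(x)\bmod 2&\text{if }W\in A\text{ and }x\notin W.\end{cases}\tag{1}
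$$
The bit $y(W)$ is unconstrained when $x\in W\in A$.

Failure of (1) is an open condition, so $X_A$ is closed. Let $\pi:X_A\to K$ be the first projection. Two facts follow directly from the definition.

**(F1)** $\sigma_g(X_A)=X_{A+g}$ for every $g\in\Lambda$.

**(F2)** The map $\pi$ is onto. Its fibre over $x$ has more than one point exactly when $x\in\bigcup A$, the union of the walls in $A$.

Call $A$ *invariant* if $A+\mathbf 1=A$. In that case $\sigma$ restricts to a homeomorphism of $X_A$, by (F1).

**Lemma 2.** *If $A$ is invariant, then $(X_A,\sigma)$ is a Cantor minimal system.*

*Proof.* We show that every nonempty open $U\subseteq X_A$ contains $\pi^{-1}(V)$ for some nonempty open $V\subseteq K$. This suffices. Every orbit in $K$ meets $V$, so every orbit in $X_A$ meets $U$. Also $U$ is infinite because $\pi$ is onto, so $X_A$ has no isolated points.

Fix $(x,y)\in U$. Choose an open set $O\ni x$ and a finite set $F\subseteq A$ such that $U$ contains every $(x',y')\in X_A$ with $x'\in O$ and $y'|_F=y|_F$. The set
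$$V=\{z\in O:\ z\notin W\text{ and }v_W(z)\equiv y(W)\ (\mathrm{mod}\ 2)\text{ for all }W\in F\}$$
is open, and $\pi^{-1}(V)\subseteq U$ by (1). It remains to find a point of $V$.

For each $n$, at most one wall $W\in F$ of level $n$ contains $x$. Choose natural numbers $k_0<k_1<\cdots$ with $k_n\equiv y(W)\pmod 2$ whenever such a wall exists, and put
$$z=x+(p_n^{k_n})_{n\in\mathbb N}.$$
For such a wall, $v_W(z)=\min\{k_n,k_{n+1}\}=k_n$, which is finite and has the required parity. The finitely many other walls $W\in F$ do not contain $x$. If $k_0$ is chosen large enough, then $v_W(z)=v_W(x)\equiv y(W)$ for all of them, and $z\in O$. Hence $z\in V$. ∎

**Lemma 3.** *Let $A$ and $B$ be invariant, and suppose that $W_n(0,0)\in A$ for all $n$. Let $h:X_A\to X_B$ be a homeomorphism with $h\sigma=\sigma^{\varepsilon}h$, where $\varepsilon\in\{1,-1\}$. Then there is $g\in\Lambda$ such that $\pi h=\varepsilon\pi+g$ and*
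$$W_n(g_n,g_{n+1})\in B\quad\text{for all }n.$$

*Proof.* The map $\pi h-\varepsilon\pi:X_A\to K$ is continuous and $\sigma$-invariant. By minimality it is a constant $g\in K$. Therefore $h$ maps the fibre over $x$ bijectively onto the fibre over $\varepsilon x+g$. By (F2),
$$\varepsilon\bigcup A+g=\bigcup B.$$

Fix $n$. The wall $W_n(0,0)$ belongs to $A$ and equals its negative, so $W_n(0,0)+g\subseteq\bigcup B$. Choose $x\in K$ with
$$x_n=g_n,\qquad x_{n+1}=g_{n+1},\qquad x_m\notin\Lambda_m\ \text{ for all }m\notin\{n,n+1\}.$$
Then $x\in W_n(0,0)+g$, so $x$ lies on a wall in $B$. The last condition on $x$ forces that wall to have level $n$. Hence $g_n\in\Lambda_n$, $g_{n+1}\in\Lambda_{n+1}$, and the wall is $W_n(g_n,g_{n+1})$. ∎

## 3. Coding a tree

For a tree $T$ and an integer $i$, let $A_i(T)$ be the set of all walls
$$
W_n\Big(k+\sum_t c_t\theta_{t^-},\ \ k+\sum_t c_t\theta_t\Big)\qquad\text{with}\quad\sum_t c_t=i.\tag{2}
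$$
Here $n\in\mathbb N$ and $k\in\mathbb Z$ are arbitrary, $t$ runs over $T\cap\mathbb N^{n+1}$, and the $c_t$ are integers, only finitely many of them nonzero.

Each $A_i(T)$ is invariant, because $k$ is arbitrary. Also $A_0(T)$ contains every $W_n(0,0)$.

**Proposition 4.** *If $T$ is ill-founded, then $(X_{A_0(T)},\sigma)$ and $(X_{A_1(T)},\sigma)$ are conjugate. If these systems are flip conjugate, then $T$ is ill-founded.*

*Proof.* Let $\beta$ be a branch of $T$, and put $g=(\theta_{\beta|n})_n\in\Lambda$. Translating the wall (2) by $\pm g$ adds $\pm1$ to the coefficient $c_{\beta|(n+1)}$ and changes nothing else. Thus $A_0(T)+g=A_1(T)$. Since $\sigma_g$ commutes with $\sigma$, it is the required conjugacy, by (F1).

Now suppose that the systems are flip conjugate. Lemma 3 gives $g\in\Lambda$ with $W_n(g_n,g_{n+1})\in A_1(T)$ for all $n$. Expand each coordinate in the basis of $\Lambda_n$:
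$$g_n=k_n+\sum_{s\in\mathbb N^n}c_s\theta_s.$$
Write $W_n(g_n,g_{n+1})$ in the form (2). By linear independence, the second entry shows that the parameters in (2) are the coefficients of $g_{n+1}$. Comparing first entries then gives
$$
k_n=k_{n+1},\qquad c_s=\sum_{t\in T,\ t^-=s}c_t\quad\text{for every word }s.\tag{3}
$$
For the root, the condition $\sum_t c_t=1$ at level $0$ gives $c_\varnothing=1$. By (3), every $s$ with $c_s\neq0$ has a child $t\in T$ with $c_t\ne0$. Starting at the root and repeatedly passing to such a child, we obtain a branch of $T$. ∎

## 4. Continuity: proof of Theorem 1

It remains to move the systems onto $\mathcal C$ in a way that is continuous in $T$. Fix $i\in\{0,1\}$ and write $Y_T=X_{A_i(T)}$.

**Step 1. For each clopen $U\subseteq\Omega$, whether $Y_T$ meets $U$ is locally constant in $T$.**

There is a finite set $F\subseteq\mathcal W$ such that membership of $(x,y)$ in $U$ depends only on $x$ and $y|_F$. For a given $x$, the conditions (1) constrain the bits separately, and each of them can be satisfied. Hence whether $X_A$ meets $U$ depends only on $A\cap F$.

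The second entry of a wall determines $k$ and the nonzero coefficients $c_t$ in (2). So whether a given wall belongs to $A_i(T)$ depends only on whether finitely many fixed words belong to $T$. Thus $A_i(T)\cap F$ is locally constant in $T$, which proves Step 1.

Now identify $\Omega$ with $\mathcal C$ by a fixed homeomorphism. Call a finite binary word *$T$-admissible* if it is a prefix of a point of $Y_T$. By Step 1, for each $m$ the set of $T$-admissible words of length at most $m$ is locally constant in $T$.

**Step 2. There are homeomorphisms $\varphi_T:\mathcal C\to Y_T$ such that $(T,u)\mapsto\varphi_T(u)$ is continuous.**

Build $\varphi_T(u)$ one digit at a time. If only one next digit keeps the word $T$-admissible, append it. If both do, append the first digit of $u$ that has not yet been used.

The resulting point lies in $Y_T$, since $Y_T$ is closed. Since $Y_T$ has no isolated points, the second case occurs infinitely often along every point of $Y_T$. Hence $\varphi_T$ is a bijection onto $Y_T$.

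The first $m$ digits of $\varphi_T(u)$ depend only on the first $m$ digits of $u$ and on the $T$-admissible words of length at most $m$. This gives joint continuity. By compactness, each $\varphi_T$ is a homeomorphism.

**Step 3. Conclusion.**

Put $\Phi_i(T)=\varphi_T^{-1}\sigma\varphi_T$. This homeomorphism is conjugate to $(Y_T,\sigma)$, so it is minimal by Lemma 2. The graph of the map $(T,u)\mapsto\Phi_i(T)(u)$ is
$$\{(T,u,u'):\varphi_T(u')=\sigma\varphi_T(u)\},$$
which is closed by Step 2. A map into a compact space with closed graph is continuous. Since $u$ ranges over a compact space, $T\mapsto\Phi_i(T)$ is continuous for uniform convergence. The same argument applies to the inverses.

Proposition 4 now gives both assertions of Theorem 1. ∎

## 5. Two consequences of the construction

**Corollary 5.** *In Theorem 1, all the systems $\Phi_i(T)$ can be taken to be uniquely ergodic almost one-to-one extensions of the odometer $(K,+\mathbf 1)$, measure-theoretically isomorphic to it.*

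*Proof.* There are countably many walls, and each has Haar measure zero. So $G=K\setminus\bigcup\mathcal W$ is an invariant dense $G_\delta$ set of full measure. For any invariant $A$, formula (1) shows that $\pi$ restricts to a homeomorphism $\pi^{-1}(G)\to G$.

Every invariant probability measure on $X_A$ projects to Haar measure, the only invariant probability measure of the odometer. It is therefore carried by $\pi^{-1}(G)$ and equals the lift of Haar measure. ∎

**Corollary 6** ([4, Theorem 1.3]). *The set of $S\in\operatorname{Min}(\mathcal C)$ that commute with some homeomorphism other than a power of $S$ is complete analytic.*

*Proof.* The set is analytic, being the projection of a Borel subset of $\operatorname{Min}(\mathcal C)\times\operatorname{Homeo}(\mathcal C)$. Put $A(T)=\bigcup_{i\in\mathbb Z}A_i(T)$; that is, drop the condition on $\sum_t c_t$ in (2). Section 4 applies unchanged to $X_{A(T)}$. So it suffices to show that this system has an automorphism other than a power of $\sigma$ exactly when $T$ is ill-founded.

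If $\beta$ is a branch, then $g=(\theta_{\beta|n})_n$ satisfies $A(T)+g=A(T)$ and $g\notin\mathbb Z\mathbf 1$. Thus $\sigma_g$ is such an automorphism.

Suppose that $T$ is well-founded and $h$ is an automorphism. Take $g$ from Lemma 3. As in Proposition 4, its coefficients satisfy (3). A nonzero $c_s$ would produce a branch, so $g=k\mathbf 1$ for some $k\in\mathbb Z$. Then $\sigma^{-k}h$ preserves every fibre of $\pi$. It fixes the point of any one-point fibre, and hence every point of the dense orbit of that point. Therefore $h=\sigma^k$. ∎
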